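# Products of two values of multilinear polynomials in simple algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brešar, Jang and Robert proved that every element of a noncommutative finite-dimensional simple algebra is a product of two commutators. We replace the two commutators by values of any two nonzero multilinear polynomials, provided the degree of the algebra is large in terms of their degrees. The field is arbitrary and division algebras are included. For iterated commutators we treat all degrees. We also extend the original theorem to all simple Artinian rings with a noncentral algebraic element, which settles the open case of matrices over division rings with finite center.

## 1. Introduction

A *multilinear polynomial* of degree $m\ge1$ is a nonzero sum $f=\sum_w c_ww$, where $w$ runs over the orderings of noncommuting letters $x_1,\dots,x_m$. We write $f(A)$ for its set of values on an algebra $A$. This set is invariant under conjugation. We write $f(A)g(A)$ for the set of single products, without sums.

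### Previous results

Botha [Bo] proved that every $n\times n$ matrix over a field, $n\ge2$, is a product of two commutators. Brešar, Jang and Robert [BJR] extended this to all finite-dimensional simple algebras that are not fields. Klep and Volčič [KV] showed that it fails in free skew fields.

For $M_r(D)$, with $D$ a division ring and $r\geq 2$, the statement is known if the center of $D$ is infinite or $r=2$ [BGT], or if the center has more than $r$ elements [LS]. The remaining case is posed as a question in [BM] and [LS].

For general nonconstant polynomials and large $n$, Brešar and Volčič [BV] write each nonscalar invertible complex $n\times n$ matrix as a product of two values. Vitas [V] recently proved the L'vov–Kaplansky conjecture asymptotically: for multilinear $f$ and large $n$, the set $f(M_n(\mathbb C))$ is $\mathfrak{sl}_n(\mathbb C)$ or $M_n(\mathbb C)$. With Botha's theorem, this gives Theorem A below for $A=M_n(\mathbb C)$.

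Division algebras behave differently, since an element of reduced trace zero need not be a commutator [J]. The survey [BM, §4.1] describes Waring problems for general polynomials on finite-dimensional division algebras as entirely open.

### New results

**Theorem A.** *For every $m$ there is $n_0(m)$ with the following property. Let $F$ be any field, let $f,g$ be multilinear polynomials over $F$ of degree at most $m$, and let $A$ be a central simple $F$-algebra of degree $n\ge n_0(m)$. Then*
$$A=f(A)\,g(A).$$
*If $F$ is infinite and $A$ is not a division algebra, then $n\ge 2m$ suffices.*

This is an analogue of the Larsen–Shalev–Tiep theorem on finite simple groups [LST]. Two factors are needed, as commutators have trace zero. A lower bound on $n$ is needed by the Amitsur–Levitzki theorem. Our bound for division algebras is not explicit.

A *Lie monomial* is an iterated commutator of distinct letters, with any bracketing.

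**Theorem B.** *Let $A$ be a central simple $F$-algebra of degree $n\ge2$, with $(n,\operatorname{char}F)\ne(2,2)$. Then $A=f(A)g(A)$ for all Lie monomials $f,g$.*

The exception is necessary, because $[[x_1,x_2],[x_3,x_4]]$ is central in that case.

**Theorem C.** *If a simple Artinian ring has a noncentral element algebraic over its center, then each of its elements is a product of two commutators. In particular, this holds in $M_r(D)$ for every division ring $D$ and every $r\ge2$, and in every noncommutative division ring algebraic over its center.*

The main case is Theorem A for division algebras. It rests on a structure theorem for multilinear polynomials (Theorem 2.1) and a density theorem for commutators (Proposition 3.4). Roots of unity, which we use in Section 2, also appear in [V]. We use no result of [V] and claim no priority for the complex case of Theorem 2.1.

Throughout, $\Bbbk$ is an algebraic closure of $F$, $M_n=M_n(\Bbbk)$, and $S$ is a cyclic permutation matrix. "General" and "dense" refer to the Zariski topology.

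## 2. Polynomials with a large kernel

Fix $f=\sum c_ww$ of degree $m$ and one of its letters, say $y=x_m$. Put
$$\kappa_n(f)=\min_{a\in M_n^{m-1}}\dim\ker\bigl(M_n\ni y\mapsto f(a,y)\bigr).$$
The minimum is attained for general $a$.

An *interchange* is a polynomial $XYZ-\omega ZYX$, where $\omega\in F^\times$ and $X,Y,Z$ are multilinear polynomials in disjoint sets of letters. We also allow $Y=1$. We say that $f$ *factors at $y$* if $f=f'(u,\text{remaining letters})$, where $f'$ is multilinear and $u$ is an interchange involving $y$.

**Theorem 2.1.** *Let $\varepsilon>0$. If $f$ does not factor at $y$, then $\kappa_n(f)\le\varepsilon n$ for all $n$ beyond a bound depending only on $m$ and $\varepsilon$.*

### 2.1. Two blocks

For $a\in M_k^{m-1}$ and $a'\in M_l^{m-1}$, the map $f(a\oplus a',\cdot)$ preserves each of the four matrix blocks. On the $k\times l$ block it is
$$T_{a,a'}(y)=\sum_{w=pys}c_w\,p(a)\,y\,s(a').$$

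**Lemma 2.2.** *Suppose some monomial $p_0ys_0$ of $f$ has $|p_0|<2k$ and $|s_0|<2l$. Then $\det T_{a,a'}$ is a nonzero polynomial in $(a,a')$.*

*Proof.* We combine the staircase argument with cyclic averaging, as in [KMR]. Let $b_i$ be the $i$th term of $e_{11},e_{12},e_{22},\dots,e_{kk}$. In $a$, give the $i$th letter of $p_0$ the value $\sum_{t\bmod k}\tau_{it}S^tb_iS^{-t}$, with indeterminates $\tau_{it}$, and give the letters of $s_0$ the value $0$. Define $a'$ likewise, with new indeterminates and with $p_0,s_0$ exchanged.

Only terms in which $p$ and $s$ are rearrangements of $p_0$ and $s_0$ survive. All these $p(a)$ are diagonal matrices times the same power of $S$, and likewise for $s(a')$. So $T_{a,a'}$ permutes the matrix units up to scalar multipliers.

Each multiplier is a nonzero polynomial. Indeed, specialize the indeterminates so as to keep a single cyclic translate of each staircase. Then only $p_0ys_0$ survives, and the translates can be chosen so that it is nonzero on any given matrix unit. ∎

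In particular,
$$\kappa_{k+l}(f)\le\kappa_k(f)+\kappa_l(f)\qquad(k,l\ge m).\tag{1}$$

### 2.2. Binomials

**Lemma 2.3.** *Let $w\ne w'$ be orderings of the letters with $\kappa_2(w-w')>0$. Then $w=\alpha XYZ\beta$ and $w'=\alpha ZYX\beta$ for some words $\alpha,\beta,X,Y,Z$, where $X,Z$ are nonempty and $y$ occurs in $XYZ$.*

*Proof.* Write $w=pys$ and $w'=p'ys'$. For every substitution from $GL_2$, the equation $p'^{-1}p\,y=y\,s's^{-1}$ has a nonzero solution. So $p'^{-1}p$ and $s's^{-1}$ share an eigenvalue. Their determinants agree, hence so do their traces.

Remove the longest common prefixes, and then the longest common suffixes:
$$p=p_1cp_2,\quad p'=p_1ep_2,\qquad s'=s_1c's_2,\quad s=s_1e's_2.$$
Then $\operatorname{tr}(e^{-1}c)=\operatorname{tr}(e'^{-1}c')$ identically on $GL_2$.

Suppose a letter $a$ occurs in both $c=c_1ac_2$ and $e=e_1ae_2$. Then $c_1\ne e_1$ and $c_2\ne e_2$. The matrices $t=e_1^{-1}c_1$ and $t'=c_2e_2^{-1}$ are nonscalar for a general substitution: setting letters equal to $1$ reduces either of them to a letter, an inverse letter, or a group commutator. Since $a$ does not occur in $c'$ or $e'$, the function $\operatorname{tr}(a^{-1}tat')$ is independent of $a$. Differentiating shows that $t'$ commutes with every conjugate of $t$. An eigenspace of $t$ is a line, so $t'$ preserves every line, a contradiction.

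So $c,e$ have no common letter, and likewise $c',e'$. Hence $c$ and $c'$ both consist of the letters lying left of $y$ in $w$ and right of $y$ in $w'$. Similarly $e$ and $e'$ have the same letters. Since $\operatorname{tr}(a_1a_2a_3)\not\equiv\operatorname{tr}(a_1a_3a_2)$ on $GL_2$, any three letters have the same cyclic order in $e^{-1}c$ and $e'^{-1}c'$. These words are therefore cyclic rotations of each other.

If $c,e$ are nonempty, then $c=c'$ and $e=e'$, and we take $(X,Y,Z)=(c,\,p_2ys_1,\,e)$. If $e$ is empty, then $c=XY$ and $c'=YX$ with $X$ nonempty, and we take $Z=p_2ys_1$. The case of empty $c$ is symmetric. ∎

### 2.3. Twists

Let $E$ be the set of pairs $i<j$. Let $I(w)\in\{0,1\}^E$ record the pairs for which $x_j$ precedes $x_i$ in $w$. For $q\in(\Bbbk^\times)^E$ put
$$f_q=\sum c_wq^{I(w)}w,\qquad \hat f(q)=\sum c_wq^{I(w)}.$$
If $\hat f(q)\ne0$, then $\kappa_k(f_q)=0$, as one sees by substituting identity matrices.

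A *wall* is a set $W=\{q:q^R=\omega\}$ with $0\ne R\in\{0,\pm1\}^E$ and $\omega\in\Bbbk^\times$. Monomials $q^I$ whose exponents are pairwise incongruent modulo $\mathbb ZR$ are linearly independent on $W$.

**Lemma 2.4.** *Suppose $f$ does not factor at $y$. For each wall $W$ and each even $k$, some $q\in W$ has $\kappa_k(f_q)\le1$.*

*Proof.* **Step 1: pairing the monomials.** We may assume that $\hat f$ vanishes on $W$. A class modulo $\mathbb ZR$ contains at most two vectors $I(w)$, so
$$f=\sum_{w\in\Sigma}c_w(w-\omega^{-1}w'),\qquad c_w\neq0,\quad I(w')=I(w)+R.$$
In particular $\omega\in F$. Call the pairs in the support of $R$ *red*. All $w\in\Sigma$ order the red pairs in the same way.

Fix $w_0\in\Sigma$. Give the other pairs distinct powers of $2$ as weights. Let $d(w)$ be the total weight of the non-red pairs ordered differently in $w$ and $w_0$. Fix the red coordinates of $q$ so that $q^R=\omega$, and let the others be $t^{\pm\text{weight}}$ with suitable signs. Then $q\in W$, and $f_q$ is a nonzero multiple of
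$$h_t=\sum_{w\in\Sigma}c_wt^{d(w)}(w-w').$$

If $\kappa_2(w_0-w_0')=0$, tensoring with an identity matrix gives $\kappa_k(h_0)=0$. Then $\kappa_k(h_t)=0$ for general $t$, and we are done. As $w_0$ was arbitrary, we may assume that Lemma 2.3 applies to every pair $w,w'$.

The red pairs are then exactly those joining two different words among $X,Y,Z$. Together with their orientation, they determine the letter sets of $X,Y,Z$. So these sets do not depend on $w\in\Sigma$.

Introduce a new letter $x_0$. Encode each word $w=\alpha XYZ\beta$ with these letter sets by its four *parts* $O=\beta x_0\alpha,\ X,\ Y,\ Z$, and put $w'=\alpha ZYX\beta$. Then
$$\operatorname{tr}\bigl(x_0(w-w')\bigr)=\Phi(O,X,Y,Z):=\operatorname{tr}(OXYZ-OZYX).$$
The coefficients $c_w$, extended by zero outside $\Sigma$, form a tensor with four indices. The function $d$ is injective on these words, and is a sum of functions of the four parts.

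**Step 2: reduction to two binomials.** The tensor $c$ does not have rank one, since $f$ does not factor at $y$. Let $c^*$ be the rank-one tensor that agrees with $c$ on all words differing from $w_0$ in at most one part. Among the words where $c\ne c^*$, let $w_1$ minimize $d$. It differs from $w_0$ in at least two parts. Defining $h_t^*$ from $c^*$ in the same way as $h_t$ from $c$, we have
$$h_t=h_t^*+\lambda t^{d(w_1)}(w_1-w_1')+\text{higher powers of }t,\qquad\lambda\ne0.\tag{2}$$

For any $b,c\in M_k$, the maps $u\mapsto ubc-cbu$ and $u\mapsto buc-cub$ have corank at least $k$. For invertible $b,c$ they are equivalent to inner derivations, and the general case follows by semicontinuity. Under any substitution, the operator in $y$ defined by $h_t^*$ factors through such a map. So it too has corank at least $k$.

Let $B_i(x_0,y)=\operatorname{tr}(x_0(w_i-w_i'))$ for $i=0,1$. We shall find a substitution in $M_k$ for the other letters such that:

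$(*)$ *the left and right kernels of $B_0$ have dimension $k$, and the restriction of $B_1$ to these kernels has rank at least $k-1$.*

This suffices. By Smith normal form over $\Bbbk[[t]]$, the matrix of $h_t^*$ is then equivalent to $1_{k^2-k}\oplus0_k$. By (2), the corresponding Schur complement for $h_t$ is $t^{d(w_1)}(\lambda\bar B_1+O(t))$, where $\bar B_1$ is the restriction in $(*)$. Hence $\kappa_k(h_t)\le1$ for general $t$.

**Step 3: proof of $(*)$.** Call $x_0$, $y$, and the two parts containing them *marked*. Choose two parts $P,P'$ in which $w_0$ and $w_1$ differ, and call the other parts $Q,Q'$. In each of $Q,Q'$, set all letters but one equal to $1$, keeping the marked letter if there is one. An empty part has value $1$.

In $P$, keep two letters whose order in this part differs between $w_0$ and $w_1$. Choose the marked letter as one of them if possible. Set all other unmarked letters of $P$ equal to $1$. Let $P$ and $\tilde P$ denote the resulting values of this part in $w_0$ and $w_1$. Up to order, the pair $(P,\tilde P)$ is $(ab,ba)$ if the part is unmarked. If the part has marked letter $v$, the pair is
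$$(av,va),\qquad(abv,bav),\qquad\text{or}\qquad(vab,vba).$$

Every unitriangular matrix $\gamma$ is a group commutator, because $\gamma^{-1}b$ is similar to $b$ when $b$ is diagonal with distinct nonzero entries. So for any such $\gamma$ we can choose invertible $a,b$ such that, according to the case,
$$\tilde P=\gamma P\gamma^{-1},\qquad \tilde P=\gamma P,\qquad\text{or}\qquad\tilde P=P\gamma .$$
In the unmarked case, $P$ can at the same time be any invertible matrix. In the marked case, we use $P$ as the variable in place of $v$, which is an invertible linear change. Treat $P'$ in the same way, with a matrix $\gamma'$.

Give the nonempty unmarked parts of $w_0$ general diagonal values. There is at least one such part. Both kernels of $B_0$ then consist exactly of the diagonal matrices. Take
$$\gamma=1+s\sum_{j<k}\xi_je_{j,j+1},\qquad\gamma'=1+s\sum_{j<k}e_{j+1,j}.$$
On the kernels, all of $P,P',Q,Q'$ are diagonal. Denote their entries by subscripts. Then
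$$\tilde P=P+s\sum_j\xi_j\,\partial_jP\;e_{j,j+1}+O(s^2),\qquad \tilde P'=P'+s\sum_j\partial_jP'\;e_{j+1,j}+O(s^2).$$
Here $\partial_jP$ is $P_j$, $P_{j+1}$ or $\pm(P_{j+1}-P_j)$, by the same rule for all $j$, and likewise for $P'$.

The form $\Phi$ vanishes when three of its arguments are diagonal. Therefore
$$\bar B_1=\pm s^2\sum_j\xi_jC_j+O(s^3),\qquad C_j=\partial_jP\cdot\partial_jP'\cdot\Gamma_j.$$
Here $\Gamma_j=Q_jQ'_j-Q_{j+1}Q'_{j+1}$ if $P,P'$ are adjacent in the cycle $OXYZ$, and $\Gamma_j=Q_jQ'_{j+1}-Q_{j+1}Q'_j$ otherwise.

Each $C_j$ is a nonzero bilinear form in the coordinates $j,j+1$ of the two marked variables. By generality, all $C_j$ have the same rank and, up to translation, the same support.

- If the rank is two, take $\xi_j=1$ for odd $j$ and $\xi_j=0$ for even $j$. The sum has rank $k$.
- If the rank is one, write $C_j=\lambda_j\otimes\mu_j$. The supports of the $\lambda_j$ are distinct translates of one set, so the $\lambda_j$ are independent. So are the $\mu_j$. With all $\xi_j=1$, the sum has rank $k-1$.

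A general $s$ now gives $(*)$. ∎

### 2.4. Proof of Theorem 2.1

Fix an odd prime $\ell\ne\operatorname{char}F$. Let $N$ run through the powers of $\ell$, and let $\zeta$ generate the group $\mu_N\subset\Bbbk^\times$ of $N$th roots of unity. Choose $\alpha,\beta\in(\mathbb Z/N)^m$ uniformly at random and set
$$q_{ij}=\zeta^{\alpha_i\beta_j-\alpha_j\beta_i}.$$
We need three facts.

**(i)** *For every $k$, we have $\kappa_{Nk}(f)\le N^2\,\mathbb E\,\kappa_k(f_q)$.*

Let $U,V\in M_N$ be clock and shift matrices with $VU=\zeta UV$, and put $G_i=U^{\alpha_i}V^{\beta_i}$. Then
$$f(G_1\otimes b_1,\dots,G_m\otimes b_m)=G_1\cdots G_m\otimes f_q(b_1,\dots,b_m).$$
Fix $(\alpha_i,\beta_i)$ and general $b_i\in M_k$ for $i<m$. As $(\alpha_m,\beta_m)$ varies, both $G_m$ and $G_1\cdots G_m$ run through bases of $M_N$. So the operator in the last variable has corank $\sum_{\alpha_m,\beta_m}\kappa_k(f_q)$. Now average over the other $(\alpha_i,\beta_i)$.

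**(ii)** *For each nonzero Laurent polynomial $H$ over $\Bbbk$ there is a power $N_0$ of $\ell$, independent of $N$, with this property: if $q\in\mu_N^E$ and $H(q)=0$, then $q^{I-I'}\in\mu_{N_0}$ for two distinct exponents $I,I'$ of $H$.*

This is a simple relative of Mann's theorem [Ma]. Let $K$ be the field generated by $\mu_\ell$ and the coefficients of $H$. It is finitely generated, so its $\ell$-power roots of unity form a finite group $\mu_{N_0}$. We may assume $N=N_0M$. The element $\zeta^M$ is not an $\ell$th power in $K$, so $x^M-\zeta^M$ is irreducible over $K$ [L, Theorem VI.9.1]. Hence elements of $\mu_N$ that are distinct modulo $\mu_{N_0}$ are linearly independent over $K$. This proves (ii).

**(iii)** *Fix $N_0$ and linearly independent $R_1,\dots,R_s\in\mathbb Z^E$. The probability that all $q^{R_i}$ lie in $\mu_{N_0}$ is $O(N^{-1})$ if $s=1$, and $O(N^{-2}\log N)$ if $s=2$.*

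View the $R_i$ as skew-symmetric matrices, and put $M=N/N_0$. The event says that $\alpha^{T}R_i\beta\equiv0\pmod M$ for all $i$. By orthogonality of characters, its probability is
$$M^{-s}\sum_{\tau\in(\mathbb Z/M)^s}\Pr\Bigl[\bigl(\textstyle\sum_i\tau_iR_i\bigr)\beta\equiv0\pmod M\Bigr].$$
Suppose $\sum\tau_iR_i$ has additive order $\ell^e$ modulo $M$. Then two of its entries, in positions $(a,b)$ and $(b,a)$, have that order. Condition on all coordinates of $\beta$ except $\beta_a,\beta_b$. Rows $a$ and $b$ show that the inner probability is at most $\ell^{-2e}$. The number of such $\tau$ is $O(\ell^{se})$, because the vectors $R_i$ have a fixed nonzero $s\times s$ minor. Summing over $e$ proves (iii).

Apply (ii) to $\hat f$. Its zeros in $\mu_N^E$ lie on a finite list of walls independent of $N$. By (iii),
$$\Pr[\kappa_k(f_q)>0]\le C/N,$$
with $C$ independent of both $N$ and $k$.

Fix an even $k$ and one of these walls, $W=\{q^R=\omega\}$. By Lemma 2.4, a suitable minor gives a Laurent polynomial $H$, not identically zero on $W$, such that $\kappa_k(f_q)\le1$ whenever $q\in W$ and $H(q)\ne0$. Using $q^R=\omega$, we may take the exponents of $H$ to be pairwise incongruent modulo $\mathbb ZR$. Since $R$ is primitive, each difference of two such exponents is linearly independent of $R$. So (ii) and (iii) give
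$$\Pr[\kappa_k(f_q)>1]=O_k(N^{-2}\log N).$$
By (i), $\kappa_{Nk}(f)\le CN+O_k(\log N)$. Letting first $N$ and then $k$ tend to infinity gives
$$\inf_{n\ge m}\kappa_n(f)/n=0.\tag{3}$$

It remains to make this uniform. The coefficients of $f$ define a point of the Noetherian space $\operatorname{Spec}\mathbb Z[c_w]$, with one indeterminate for each ordering $w$. The condition $\kappa_n<\varepsilon n/2$ says that some coefficient of some minor of a given size is nonzero. It therefore defines an open set $\Omega_n$.

By Noetherianity, $\bigcup_{n\ge m}\Omega_n=\bigcup_{m\le n\le n_1}\Omega_n$ for some $n_1=n_1(m,\varepsilon)$. By (3), $f\in\Omega_{n'}$ for some $m\le n'\le n_1$. Write any $n\ge n_1$ as a multiple of $n'$ plus a number in $[n',2n')$. Then (1) gives $\kappa_n(f)\le\varepsilon n/2+4n_1^2$, which proves the theorem. ∎

## 3. Commutators in linear subspaces

In Sections 3 and 4, $F$ is infinite and $A$ is central simple of degree $n\ge3$. Every $F$-subspace is dense in its extension to $\Bbbk$, so general choices can be made over $F$.

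Orthogonality refers to the reduced trace form $\operatorname{tr}(ab)$, and $A_0=1^\perp$. An element $z$ is *regular* if it has $n$ distinct eigenvalues. We then call $L=F[z]$ a *torus*. Under a suitable splitting $A\otimes\Bbbk=M_n$, it becomes the diagonal algebra, and $L^\perp=[z,A]$ becomes the space of matrices with zero diagonal. Put
$$\mathcal R=\bigcup_{L\text{ a torus}}L^\perp\subseteq A_0 .$$
All elements of $\mathcal R$ are commutators.

**Lemma 3.1.** *If $y\in M_n$ is nonscalar, every fiber of $\gamma\mapsto\operatorname{diag}(\gamma y\gamma^{-1})$ has codimension at least $n-1$ in $GL_n$.*

*Proof.* Put $y'=\gamma y\gamma^{-1}$, and join $i\ne j$ if $y'_{ij}$ or $y'_{ji}$ is nonzero. Stratify the fiber by the partition of $\{1,\dots,n\}$ into connected components. On a stratum with $s$ components, $y'=y_1\oplus\dots\oplus y_s$. For a tangent vector $\xi\gamma$ to the stratum, $[\xi,y']$ must be block diagonal with zero diagonal.

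On the block-diagonal part of $\xi$, this imposes $n-s$ independent conditions, because $\operatorname{diag}[e_{ji},y']=y'_{ij}(e_{jj}-e_{ii})$. On the block $(a,b)$ of $\xi$, for $a\neq b$, it imposes a nonzero condition unless $y_a$ and $y_b$ are the same scalar. Since $y'$ is nonscalar, there are at least $s-1$ such conditions. ∎

**Lemma 3.2.** *Let $L$ be a torus, identified with the diagonal over $\Bbbk$, and let $U\subseteq A$ be a subspace.*

*(a) If $\dim(U\cap A_0)\le n-1$, then some conjugate of $U$ meets $L^\perp$ trivially.*

*(b) If $\dim U\le n-2$, then $U$ has a conjugate $U'$ such that every nonzero element of $U'\otimes\Bbbk$ has at least three nonzero diagonal entries.*

*Proof.* Work over $\Bbbk$. Nonzero scalars violate neither conclusion.

In (a), each nonscalar point of $\mathbb P(U\cap A_0)$ excludes a set of conjugators of codimension at least $n-1$. This projective space has dimension at most $n-2$.

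In (b), the diagonals with a given trace and at most two nonzero entries lie on finitely many lines. So each nonscalar point of $\mathbb P(U)$ excludes a set of codimension at least $n-2$, while $\dim\mathbb P(U)\le n-3$.

In both cases a general element of $A^\times$ works. ∎

**Lemma 3.3.** *Let $\dim U=n$. If $U$ is a torus, or if $n\ge5$, then $U^\perp$ contains a regular element.*

*Proof.* Regularity is an open condition, so we work over $\Bbbk$. For the diagonal torus, use the companion matrix of $t^n-1$, or of $t^n-t$ if the characteristic divides $n$.

For $n\ge5$ we use Borel's fixed point theorem, as in [DKK]. The counterexamples form a closed, conjugation-invariant subset of a Grassmannian. If it is nonempty, some counterexample $U$ is stable under the upper triangular group. Such a $U$ is spanned by diagonal matrices and matrix units, and is stable under $[e_{ij},\cdot\,]$ for $i<j$.

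If $e_{i,i+1}\in U$, then $e_{ab}\in U$ for all $a\le i<b$. Since $2(n-2)>n$ and $2n-3>n$, this happens for at most one $i$, which is $1$ or $n-1$. Bracketing with the $e_{i,i+1}$ now shows that the diagonal matrices in $U$ lie in $\langle1,e_{jj}\rangle$ for one $j\in\{1,n\}$. So $U^\perp$ contains all traceless diagonal matrices with $j$th entry zero. A general such matrix is regular, a contradiction. ∎

**Proposition 3.4.** *Let $U\not\subseteq A_0$ have dimension $n$, and suppose $U^\perp$ contains a regular element. Then $\mathcal R\cap U$ is dense in $U\cap A_0$. Consequently, if $n\ge5$, then $\mathcal R\cap V$ is dense in every subspace $V\subseteq A_0$ of dimension at least $n-1$.*

*Proof.* For regular $z\in U^\perp$, consider the trace pairing between the $n$-dimensional spaces $U$ and $F[z]$. Its two kernels have equal dimension:
$$\dim(U\cap F[z]^\perp)=\dim(F[z]\cap U^\perp).$$
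The right side is positive, since that space contains $z$.

Pass to $\Bbbk$. Let $\Omega\subseteq U^\perp$ be the dense open set of regular elements at which this dimension takes its minimum $e\geq1$. Then
$$\mathcal E=\{(z,y):z\in\Omega,\ y\in U\cap\Bbbk[z]^\perp\}$$
is a vector bundle over $\Omega$, defined over $F$, of total dimension $n^2-n+e$. Its $F$-points are dense, and $(z,y)\mapsto y$ sends them into $\mathcal R\cap U$.

Consider a nonempty fiber over $y\ne0$. Such a $y$ is nonscalar. Form the pairs $(\gamma,z)$ with $z$ in the fiber and $\gamma z\gamma^{-1}$ diagonal. Here $\gamma y\gamma^{-1}$ has zero diagonal, so by Lemma 3.1, $\gamma$ varies in dimension at most $n^2-n+1$. For fixed $\gamma$, the element $z$ varies in dimension at most $e$. For fixed $z$, the element $\gamma$ varies in dimension $n$.

The fiber therefore has dimension at most $n^2-2n+1+e$. So the image of $\mathcal E$ has dimension at least $n-1=\dim(U\cap A_0)$, which proves the first statement.

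For the second, apply the first and Lemma 3.3 to $V'+Ft$, where $t\notin A_0$ and $V'$ runs through the $(n-1)$-dimensional subspaces of $V$. ∎

## 4. Theorem A for division algebras

Say that $f$ has *defect at most $d$* on $A$ if there is an $F$-linear map $\Theta:A\to A$ with
$$\dim\ker\Theta\le d,\qquad\Theta(\mathcal R)\subseteq f(A).$$

**Lemma 4.1.** *Let $n\ge5$, let $f$ have defect at most $n-3$, and let $L$ be a torus.*

*(a) $f(A)$ contains a vector space complement of $L$.*

*(b) $f(A)$ contains a dense subset of a subspace $L'\subseteq L$ such that any two of the $n$ diagonal coordinates are linearly independent on $L'\otimes\Bbbk$.*

*Proof.* (a) We have $\dim\Theta^{-1}(F1)\le n-2$. By Lemma 3.2(a), some torus $L_1$ satisfies $L_1^\perp\cap\Theta^{-1}(F1)=0$. Then $V=\Theta(L_1^\perp)\subseteq f(A)$ has codimension $n$ and does not contain $1$. Thus $\dim(V^\perp\cap A_0)=n-1$. By Lemma 3.2(a) again, after conjugating $V$ we have $V^\perp\cap L^\perp=0$. This means $V+L=A$.

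(b) The space $H=\Theta(A_0)$ has codimension at most $n-2$. After composing $\Theta$ with an inner automorphism, we may assume that $H^\perp$ has the property in Lemma 3.2(b). Put $L'=H\cap L$. The linear relations among the coordinates on $L'$ are given by the diagonals of elements of $H^\perp\otimes\Bbbk$. So every nonzero relation involves at least three coordinates.

The space $V=A_0\cap\Theta^{-1}(L)$ has dimension at least $n-1$, and $\Theta(V)=L'$. By Proposition 3.4, $\Theta(\mathcal R\cap V)$ is dense in $L'$. ∎

**Proposition 4.2.** *If $n$ is large in terms of $m$ alone, then every multilinear $f$ of degree at most $m$ has defect at most $(\deg f)\,n/(2m)$ on $A$.*

*Proof.* Take $n\ge6$ so large that Theorem 2.1 applies with $\varepsilon=1/(2m)$ in all degrees up to $m$. Note that $n/2\le n-3$. We use induction on $\deg f$.

Choose any letter. If $f$ factors at it, replace the interchange by a new letter, and repeat at the new letter. The degree drops at each step. We end with
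$$f=f_0(u,\text{remaining letters}),$$
where $f_0$ does not factor at its first letter, and $u$ is a letter or an interchange. By Theorem 2.1, general values in $A$ for the remaining letters give a linear map $T_0$ with
$$\dim\ker T_0\le n/(2m),\qquad T_0(u(A))\subseteq f(A).$$
If $u$ is a letter, take $\Theta=T_0$.

Otherwise $u=XYZ-\omega ZYX$. By induction, Lemma 4.1 applies to $X$, to $Z$, and to $Y$ if $Y\ne1$. Let $L$ be any torus. By part (b), choose an invertible $\lambda\in Y(A)\cap L$, with $\lambda=1$ if $Y=1$. Again by (b), choose $\mu\in Z(A)\cap L$ so that the coordinates of $\nu=\lambda\mu$ satisfy $\nu_i\ne0$ and $\nu_j\ne\omega\nu_i$ for $i\ne j$.

The map $T(x)=x\nu-\omega\nu x$ sends $X(A)$ into $u(A)$. It multiplies $e_{ij}$ by $\nu_j-\omega\nu_i$.

If $\omega\ne1$, then $T$ is invertible. Take $\Theta=T_0T\Theta_X$, where $\Theta_X$ is the map given by induction for $X$. Its kernel has dimension at most $(1+\deg X)\,n/(2m)$.

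If $\omega=1$, then $T$ has kernel $L$ and image $L^\perp$. Part (a) gives $L^\perp=T(X(A))\subseteq u(A)$. Since $L$ was arbitrary, $\mathcal R\subseteq u(A)$. Take $\Theta=T_0$. ∎

**Proof of Theorem A for a division algebra $A$.** We may assume $n>1$, so $F$ is infinite by Wedderburn's little theorem. Take $n$ as in Proposition 4.2, and let $0\ne a\in A$. The element $0$ is trivially a product of two values.

By Lemma 4.1(a), $g(A)$ contains a subspace $V$ of codimension $n$. We first find inside $V$ a line over a maximal subfield, refining an idea from [BJR, Lemma 2.1]. Let $y_1,\dots,y_n$ be a basis of $V^\perp$, and let $K$ be a maximal subfield containing $y_1^{-1}y_2$. Then $[K:F]=n$ and $y_1K=y_2K$, so $\sum y_iK\ne A$. A nonzero $h$ orthogonal to this sum satisfies
$$Kh\subseteq V\subseteq g(A).$$

Let $\Theta$ be the map for $f$ from Proposition 4.2. The space $A_0\cap\Theta^{-1}(ah^{-1}K)$ has dimension at least $n-1>\dim\ker\Theta$. By Proposition 3.4, it contains some $y\in\mathcal R$ with $\Theta(y)\ne0$. Write $\Theta(y)=ah^{-1}k$ with $k\in K^\times$. Then
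$$a=\Theta(y)\cdot k^{-1}h\in f(A)\,g(A).\qquad∎$$

## 5. Matrix rings

Let $D$ be any division ring. Matrices act on the right $D$-space $D^r$. A matrix is *hollow of type* $(k_1,\dots,k_s)$ if it is similar to a block matrix whose diagonal blocks are zero and have these sizes. Put $\sigma=e_{12}+e_{21}\in M_2(D)$.

**Lemma 5.1.** *A $2\times2$ block matrix is a commutator if each diagonal block is nilpotent or similar to $\sigma$.*

*Proof.* A nilpotent matrix has a Jordan form $J$, and $J=[J,\operatorname{diag}(1,2,\dots)]$. Also $\sigma$ is similar to $[e_{12},e_{21}+e_{22}]$. So the diagonal blocks have the form $[N_i,b_i]$ with $N_i$ nilpotent. On each off-diagonal block, commutation with $N_1\oplus(1+N_2)$ is $\pm1$ plus a nilpotent map, and hence is bijective. ∎

**Proposition 5.2.** *Let $a\in M_r(D)$ with $r\ge2$. If $r\le3$, assume $|D|\ge3$.*

*(a) $a$ is a product of two commutators that are hollow of type $(1,\dots,1)$.*

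*(b) $a$ is a product of two hollow matrices whose blocks all have size at least $r/7$.*

*Proof.* **The case $r\ge4$.** Let $1\le k\le r/4$ and $p=2k$. Choose a basis inductively so that $ae_j\in\langle e_1,\dots,e_{j+1}\rangle$ for $j<r$. Define an invertible $w$ by $we_{j+p}=e_j$ for $1\le j\le r-p$, together with an isomorphism
$$X:\langle e_1,\dots,e_p\rangle\to\langle e_{r-p+1},\dots,e_r\rangle .$$
We use the factorization $a=(aw)w^{-1}$.

The upper left $p\times p$ block of $aw$ is $BX$, where $B$ is a fixed block of $a$. Write $B=PCQ$ with $P,Q$ invertible and
$$C=\begin{pmatrix}0&E_1\\E_2&0\end{pmatrix},$$
where $E_1,E_2$ are diagonal $k\times k$ matrices of zeros and ones. This is possible because such matrices $C$ take every rank. With $X=Q^{-1}P^{-1}$, the block $BX$ is similar to $C$. The upper left block of $w^{-1}$ is zero.

For $i,j>p$, the $(i,j)$ entry of $aw$ vanishes unless $i\le j-p+1$, and that of $w^{-1}$ vanishes unless $i=j+p$. Cut the last $r-p$ indices into intervals with lengths between $k$ and $2k-1$. This shows that both factors are hollow with blocks of size at least $k$.

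Taking $k=\lfloor r/4\rfloor$ gives (b). For $k=1$, the lower right blocks are strictly triangular, and Lemma 5.1 gives (a).

**Reductions for $r\le3$.** Here (a) implies (b). By Lemma 5.1, a matrix with zero diagonal is a commutator if $r=2$, or if $r=3$ and it has one further zero entry.

For diagonal $a$, use $a=(aS^{-1})S$. A nondiagonalizable matrix of rank one is similar to $e_{21}$. This equals $e_{21}(e_{11}+e_{21}-e_{22})$ for $r=2$, where the second factor is similar to $\sigma$. It equals $e_{23}e_{31}$ for $r=3$. So assume that $a$ is not diagonalizable and has rank at least two.

**The case $r=2$.** There are at least four lines, and $a$ fixes at most one. Choose nonfixed lines $P,Q$ with $P\ne Q$ and $P\ne aQ$. Since $GL_2(D)$ is triply transitive on lines, some $h$ carries $(P,Q,aQ)$ to $(aQ,aP,P)$. Then $h$ swaps $P$ and $aQ$, while $ah^{-1}$ swaps $aP$ and $aQ$. So both are hollow.

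**The case $r=3$.** We first find a basis such that
$$ae_1\in\langle e_1,e_2\rangle\quad\text{and}\quad e_3,\ ae_3,\ ae_2\text{ are independent.}\tag{4}$$

Suppose some $v,av,a^2v$ are independent. Put $e_1=v$ and $e_3=a^2v+vs$, with $s\ne0$ chosen so that $e_3$ is not an eigenvector. This is possible, since two bad values of $s$ would give $av\in\langle v,a^2v\rangle$. The planes $\langle e_3,ae_3\rangle$ and $\langle av,a^2v\rangle$ differ. So $e_2=av$ or $e_2=av+v$ satisfies (4).

Otherwise every $\langle v,av\rangle$ is invariant. Take a non-eigenvector $e_3$ and put $P=\langle e_3,ae_3\rangle$. Some $v$ has $av\notin P$. If not, $a$ has image $P$, and every preimage $v$ of $e_3$ satisfies $\langle v,av\rangle=P$. This gives both $aP=P$ and $0\ne\ker a\subseteq P$, which is impossible. If $v$ is an eigenvector, take $(e_1,e_2)=(v,\,v+ae_3)$. If it is not, take $(e_1,e_2)=(av,\,v)$.

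By (4), the map $B:\langle e_2,e_3\rangle\to\langle e_1,e_2\rangle$, given by $a$ followed by projection along $e_3$, is bijective. Since $\sigma$ fixes some line and moves another, there is an operator $M$ on $\langle e_1,e_2\rangle$, similar to $\sigma$, with $M\langle e_1\rangle=\langle Be_2\rangle$.

Put $w=B^{-1}M$ on $\langle e_1,e_2\rangle$, and $we_3=e_1$. Then $aw$ has diagonal blocks $M$ and $0$. The matrix $w^{-1}$ sends $e_1,e_2,e_3$ into $\langle e_3\rangle,\langle e_1\rangle,\langle e_1,e_2\rangle$, respectively. So both factors are hollow commutators. ∎

**End of the proof of Theorem A.** Let $A=M_r(D)$ with $r\ge2$. By Proposition 5.2(b), it suffices to show that $f(A)$ contains all hollow matrices whose block sizes $k_i$ are at least $r/7$. The same argument applies to $g$.

Let $y$ be a middle letter of some monomial of $f$. Lemma 2.2 then applies to any two sizes exceeding $m/4$. It suffices to find a block diagonal tuple $a$ such that $f(a,\cdot)$ is bijective on every off-diagonal block.

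If $F$ is infinite and $n\ge2m$, each algebra $M_{k_i}(D)$ has degree at least $n/7>m/4$. So a general tuple in $\prod M_{k_i}(D)$ works.

Let $F=\mathbb F_Q$, so that $A=M_n(F)$. There are at most seven blocks. For $j=1,2$ put $l_j=m+j$ and $d_j=l_j^{\,t}$. For $1\le i\le7$, choose independent uniformly random tuples $a^{ij}$ of matrices in $M_{l_j}(\mathbb F_{Q^{d_j}})$.

For $i\ne i'$, consider $\det T$ at any Galois conjugates of $a^{ij}$ and $a^{i'j'}$. By Lemma 2.2 and the Schwartz–Zippel bound, it vanishes with probability at most $m\,l_2^2\,2^{-d_1}$. There are at most $14^2d_2^2$ such determinants. For $t$ large in terms of $m$, some choice therefore makes them all nonzero.

By restriction of scalars, regard $a^{ij}$ as a tuple of matrices over $F$ of size $l_j^{\,t+1}$. Over $\Bbbk$ it is the direct sum of the Galois conjugates of the original tuple. The two sizes are coprime. So once $n$ is large in terms of $m$, we can fill the $i$th block with copies of $a^{i1}$ and $a^{i2}$. This gives the required tuple. ∎

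## 6. Proofs of Theorems C and B

**Proof of Theorem C.** Write the ring as $M_r(D)$. For $r\ge2$, apply Proposition 5.2(a), or Botha's theorem if $D=\mathbb F_2$.

For $r=1$ we adapt the argument of [BJR], using a centralizer in place of a maximal subfield. Let $u\in D$ be noncentral and algebraic over the center $F$, and let $C$ be its centralizer. By the centralizer theorem [La, §15], $D$ has finite dimension $[F(u):F]$ as a right $C$-space. The map $[u,\cdot\,]$ is right $C$-linear with kernel $C$. So $[u,D]$ has codimension one.

Choose $v$ with $c=[u,v]\ne0$. Given $a\in D$, put $b=ac^{-1}$. If $b\in[u,D]$, then $a=bc$ is the required product. Otherwise $D=[u,D]+bC$, so some $x\in v+C$ satisfies $bx\in[u,D]$. Since $[u,x]=c$, we have $x\neq 0$ and
$$a=(bx)(x^{-1}c)=(bx)\,[x^{-1}u,\,x].\qquad∎$$

**Proof of Theorem B.** Suppose first that $n=2$ and $\operatorname{char}F\ne2$. The bracket $\Lambda^2A_0\to A_0$ is bijective, and all bivectors in dimension three are decomposable. So every element of $A_0$ is a commutator of two elements of $A_0$. The same holds in $M_n(F)$ for $n\ge3$ by [St]. In these cases $f(A)$ and $g(A)$ contain $A_0$, and Theorem C finishes the proof. This covers all finite fields.

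Now let $F$ be infinite and $n\ge3$, and let $L$ be a torus. A general element of $L\cap A_0$ is regular. By Lemma 3.3 and Proposition 3.4, $L$ therefore contains a regular $z\in\mathcal R$. Since $L^\perp=[z,L^\perp]$, every element of $\mathcal R$ is a commutator of two elements of $\mathcal R$. By induction, $f(A)$ and $g(A)$ contain $\mathcal R$. It remains to show that $A=\mathcal R\mathcal R$.

If $A=M_r(D)$ with $r\ge2$, this follows from Proposition 5.2(a). Indeed, a matrix with zero diagonal is orthogonal to the torus $\operatorname{diag}(K,\dots,K)$, where $K$ is a separable maximal subfield of $D$.

Let $A$ be a division algebra and $a\ne0$. The multiplication map $L^\perp\times L^\perp\to A$ is dominant: over $\Bbbk$, its differential at $(S,S^{-1})$ has image $L^\perp S^{-1}+SL^\perp=M_n$, because $n\ge3$. So there are $y,h\in L^\perp$ such that $z=yha^{-1}$ is regular. Put $b=ah^{-1}$, so that $zb=y$.

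The pairing $F[z]\times L\to F$, $(x,\lambda)\mapsto\operatorname{tr}(xb\lambda)$, has $z$ in its left kernel. Hence its right kernel contains some $\lambda\ne0$. Then $a=(b\lambda)(\lambda^{-1}h)$, with $b\lambda\in F[z]^\perp$ and $\lambda^{-1}h\in L^\perp$. ∎

## References

- [Bo] J. D. Botha, *Products of matrices with prescribed nullities and traces*, Linear Algebra Appl. 252 (1997), Theorem 4.1.
- [BGT] M. Brešar, E. Gardella, H. Thiel, *Products of commutators in matrix rings*, arXiv:2404.18116.
- [BJR] M. Brešar, H.-Y. Jang, L. Robert, *Products of commutators in simple algebras*, arXiv:2509.23956.
- [BM] M. Brešar, C. Martínez, *Waring problems across algebra*, arXiv:2603.07033.
- [BV] M. Brešar, J. Volčič, *Matrix evaluations of noncommutative rational functions and Waring problems*, arXiv:2401.11564.
- [DKK] J. Draisma, H. Kraft, J. Kuttler, *Nilpotent subspaces of maximal dimension in semisimple Lie algebras*, Compos. Math. 142 (2006).
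- [J] H.-Y. Jang, *A reduced-trace-zero element that is not a commutator in a central division algebra*, arXiv:2607.20315.
- [KMR] A. Kanel-Belov, S. Malev, L. Rowen, *The images of multilinear polynomials evaluated on $3\times3$ matrices*, Proc. Amer. Math. Soc. 144 (2016).
- [KV] I. Klep, J. Volčič, *Commutators in free skew fields*, arXiv:2611.13357.
- [La] T. Y. Lam, *A First Course in Noncommutative Rings*, 2nd ed., Springer, 2001.
- [L] S. Lang, *Algebra*, revised 3rd ed., Springer, 2002.
- [LST] M. Larsen, A. Shalev, P. H. Tiep, *The Waring problem for finite simple groups*, Ann. of Math. 174 (2011).
- [LS] T.-K. Lee, T. N. Son, *On the structural behavior of images of polynomials*, arXiv:2605.04464.
- [Ma] H. B. Mann, *On linear relations between roots of unity*, Mathematika 12 (1965).
- [St] A. Stasinski, *Commutators of trace zero matrices over principal ideal rings*, arXiv:1607.07205.
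- [V] D. Vitas, *Asymptotic L'vov–Kaplansky conjecture*, arXiv:2612.07291.
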